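\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm,graphicx}
\usepackage[margin=3.5cm]{geometry}

\renewcommand{\phi}{\varphi}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\To}{\Rrightarrow}
\newcommand{\ibox}{\boxplus}
\newcommand{\cond}{\mathbin{\triangleright}}
\newcommand{\ax}[1]{(\texttt{#1})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Inquisitive Neighborhood Logic:\\ Completeness without Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Ciardelli's strong completeness theorem for inquisitive neighborhood logic. The original proof depends on a normal form for formulas, on resolutions of infinite sets of formulas, and on a cut property for the modality. We use none of these. Instead, we read a prime theory as the set of its maximal consistent extensions and follow the usual truth lemma for intuitionistic logic. A single prime filter argument handles both the implication and the modality, and each of the two inquisitive axioms is used once. The construction also gives Ciardelli's completeness results for frame classes.
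\end{abstract}

\section{Introduction}

In a neighborhood model, a world has access to sets of worlds, its neighborhoods, and it matters how the accessible worlds are grouped. For example, let $p$ be true at $u$ and false at $v$. Let $w_1$ have the two neighborhoods $\{u\}$ and $\{v\}$, and let $w_2$ have the one neighborhood $\{u,v\}$. The same worlds are accessible in both cases, but only at $w_1$ does each neighborhood answer the question whether $p$.

Inquisitive neighborhood logic \citep{Ciardelli:22,Ciardelli:24} is designed to express such differences. Its formulas, which include questions, are supported by sets of worlds. Its modality $\phi\To\psi$ says that the neighborhoods supporting $\phi$ all support $\psi$. Thus $w_1$ and $w_2$ disagree on $\top\To(p\lori\neg p)$, where $\lori$ is inquisitive disjunction. Besides characterizing the expressive power of this logic, \citet{Ciardelli:24} proves that three axioms and one rule for $\To$, added to inquisitive propositional logic, form a strongly complete system. This completeness theorem is our subject.

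The original proof follows the established method for inquisitive modal logics \citep{Ciardelli:16,Ciardelli:23}. Each formula is shown to be provably equivalent to an inquisitive disjunction of statements, its \emph{resolutions}, and resolutions are then extended to infinite sets of formulas. To construct a neighborhood, one derives a cut property for $\To$, uses it to partition the language in two, and chooses a suitable resolution of one half.

We show that this machinery can be dropped. To a prime theory $P$ we assign the set $[P]$ of its maximal consistent extensions, and we prove by induction on $\phi$ that
\[
[P]\models\phi\iff\phi\in P.
\]
Two observations make the induction work. First, the postulates for $\To$ are just the properties of $\to$ used in the prime filter argument for intuitionistic logic, so one lemma supplies the counterexamples for both conditionals. Second, although the clause for $\to$ ranges over all subsets of $[P]$, the finite ones suffice, and the Split axiom shows directly that every nonempty finite subset is $[Q]$ for a prime theory $Q\supseteq P$. The prime filter argument goes back to \citet{Stone:37}, and the passage to finite sets is the \emph{coherence} of \citet{Kontinen:13} and \citet{CiardelliGrilletti:22}. We prove everything we need of both.

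Section~\ref{sec:background} sets up the logic, and Section~\ref{sec:axiomatization} proves the theorem. Section~\ref{sec:frames} treats frame conditions. Section~\ref{sec:relations} compares the argument with its predecessors, and Section~\ref{sec:further} mentions some remaining questions.

\section{Background}
\label{sec:background}

The definitions in this section are those of \citet{Ciardelli:24}.

\paragraph{Syntax.} Fix a set of atoms $p$, of any cardinality. Formulas $\phi$ and \emph{declaratives} $\alpha$ are generated by
\begin{align*}
\phi&::=p\mid\bot\mid\phi\land\phi\mid\phi\to\phi\mid\phi\lori\phi\mid\phi\To\phi,\\
\alpha&::=p\mid\bot\mid\alpha\land\alpha\mid\alpha\to\alpha\mid\phi\To\phi.
\end{align*}
The letters $\alpha,\beta$ always denote declaratives. We abbreviate $\neg\phi:=\phi\to\bot$, $\top:=\neg\bot$, $\phi\lor\psi:=\neg(\neg\phi\land\neg\psi)$, and $\ibox\phi:=\top\To\phi$.

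\paragraph{Models.} A \emph{model} $M=\langle W,\Sigma,V\rangle$ consists of a nonempty set $W$ of worlds, a map $\Sigma$ giving each world a set of nonempty subsets of $W$ (its neighborhoods), and a valuation $V$ giving each atom a truth value at each world. A \emph{state} is a subset of $W$.

\paragraph{Semantics.} Support at a state $s$ of $M$ is defined as follows:
\begin{itemize}
\item $s\models p\iff V(w,p)=1$ for all $w\in s$;
\item $s\models\bot\iff s=\emptyset$;
\item $s\models\phi\land\psi\iff s\models\phi$ and $s\models\psi$;
\item $s\models\phi\lori\psi\iff s\models\phi$ or $s\models\psi$;
\item $s\models\phi\to\psi\iff$ every $t\subseteq s$ that supports $\phi$ supports $\psi$;
\item $s\models\phi\To\psi\iff$ for all $w\in s$, every $t\in\Sigma(w)$ that supports $\phi$ supports $\psi$.
\end{itemize}
A formula is \emph{true} at $w$ if $\{w\}$ supports it. We write $\Phi\models\psi$ if, in every model, every state supporting all of $\Phi$ supports $\psi$. By immediate inductions, $\emptyset$ supports every formula, and support is \emph{persistent}: it passes from a state to its subsets. We need one further semantic fact.

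\begin{lemma}[Coherence]\label{lem:coherence}
If $s\not\models\phi$, then $t\not\models\phi$ for some finite $t\subseteq s$.
\end{lemma}

\begin{proof}
By induction on $\phi$. For an atom, $\bot$, or a modal formula, a singleton will do. For a conjunction, take the set given by a conjunct that fails. For $\psi\lori\chi$, take the union of the sets given by $\psi$ and $\chi$, and use persistence. For $\psi\to\chi$, let $u\subseteq s$ support $\psi$ but not $\chi$, and take a finite $t\subseteq u$ with $t\not\models\chi$. By persistence $t\models\psi$, so $t\not\models\psi\to\chi$.
\end{proof}

\section{Axiomatization}
\label{sec:axiomatization}

Ciardelli's system has the axiom schemata of intuitionistic propositional logic, with $\lori$ as disjunction, together with the following:
\begin{center}
\begin{tabular}{ll}
\ax{DDN} & $\neg\neg\alpha\to\alpha$\\
\ax{Split} & $(\alpha\to\phi\lori\psi)\to(\alpha\to\phi)\lori(\alpha\to\psi)$\\
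\ax{Trans} & $(\phi\To\psi)\land(\psi\To\chi)\to(\phi\To\chi)$\\
\ax{RConj} & $(\phi\To\psi)\land(\phi\To\chi)\to(\phi\To\psi\land\chi)$\\
\ax{LDisj} & $(\phi\To\chi)\land(\psi\To\chi)\to(\phi\lori\psi\To\chi)$
\end{tabular}
\end{center}
The rules are modus ponens and \ax{CN}: from $\phi\to\psi$ infer $\phi\To\psi$. We write $\Phi\vdash\psi$ if $\phi_1\land\dots\land\phi_n\to\psi$ is a theorem for some $\phi_1,\dots,\phi_n\in\Phi$, the empty conjunction being $\top$. We record soundness, although the completeness proof does not use it.

\begin{proposition}[Soundness]
If $\Phi\vdash\psi$, then $\Phi\models\psi$.
\end{proposition}

\begin{proof}
The nonempty states, ordered by $\supseteq$, form an intuitionistic Kripke model. By induction, a state supports a declarative iff the declarative is true at each of its worlds. This gives \ax{DDN}. It also shows that every state has a largest subset supporting $\alpha$, which gives \ax{Split}. The modal postulates can be read off the clause for $\To$.
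\end{proof}

\paragraph{Theories.} A \emph{theory} is a set of formulas that contains all theorems and is closed under modus ponens. It is \emph{consistent} if it omits $\bot$. It is \emph{prime} if it is consistent and contains $\phi$ or $\psi$ whenever it contains $\phi\lori\psi$. The least theory containing a theory $T$ and a formula $\phi$ is $T+\phi=\{\chi\mid(\phi\to\chi)\in T\}$.

The letters $\Gamma,\Delta$ denote \emph{maximal} theories, that is, maximal consistent ones, and we put
\[
[T]=\{\Gamma\mid T\subseteq\Gamma\}.
\]
By Zorn's lemma, $[T]\neq\emptyset$ if $T$ is consistent. If $\phi\notin\Gamma$, then $\Gamma+\phi$ is inconsistent, so $\neg\phi\in\Gamma$. It follows as usual that membership in $\Gamma$ obeys the classical truth tables, with $\lori$ read as `or'. Hence distinct maximal theories disagree on an atom or a modal formula, and each of them contains a declarative that the other omits.

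Our first lemma treats the two conditionals together. Let $\cond$ be either $\to$ or $\To$, and let $T$ be a theory. Call a theory $P$ \emph{$\cond_T$-closed} if $\chi\in P$ and $(\chi\cond\xi)\in T$ imply $\xi\in P$. Note that $P$ is $\to_T$-closed iff $T\subseteq P$ (for the forward direction, take $\chi=\top$).

\begin{lemma}[Existence Lemma]\label{lem:existence}
If $(\phi\cond\psi)\notin T$, then some $\cond_T$-closed prime theory contains $\phi$ and omits $\psi$.
\end{lemma}

\begin{proof}
Write $\chi\preceq\xi$ for $(\chi\cond\xi)\in T$. This relation has the following properties, by intuitionistic logic if $\cond$ is $\to$, and by the four modal postulates if $\cond$ is $\To$:
\begin{enumerate}
\item if $\chi\to\xi$ is a theorem, then $\chi\preceq\xi$;
\item $\preceq$ is transitive;
\item if $\chi\preceq\xi_1$ and $\chi\preceq\xi_2$, then $\chi\preceq\xi_1\land\xi_2$;
\item if $\chi_1\preceq\xi$ and $\chi_2\preceq\xi$, then $\chi_1\lori\chi_2\preceq\xi$.
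\end{enumerate}
A \emph{filter} is a nonempty set of formulas closed under $\land$ and upward closed under $\preceq$. By (1), every filter is a $\cond_T$-closed theory. The set $\{\xi\mid\phi\preceq\xi\}$ is a filter containing $\phi$ and omitting $\psi$. By Zorn's lemma, extend it to a filter $P$ maximal among those omitting $\psi$. Since $\bot\preceq\psi$, $P$ is consistent.

To see that $P$ is prime, let $\chi_1,\chi_2\notin P$. By (1)--(3), the set $\{\xi\mid\pi\land\chi_i\preceq\xi\text{ for some }\pi\in P\}$ is a filter including $P\cup\{\chi_i\}$, so it contains $\psi$. Conjoining the witnesses for $i=1,2$, we get one $\pi\in P$ with $\pi\land\chi_1\preceq\psi$ and $\pi\land\chi_2\preceq\psi$. By (1) and (4),
\[
\pi\land(\chi_1\lori\chi_2)\;\preceq\;(\pi\land\chi_1)\lori(\pi\land\chi_2)\;\preceq\;\psi.
\]
Since $\pi\in P$ and $\psi\notin P$, we conclude that $\chi_1\lori\chi_2\notin P$.
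\end{proof}

\noindent
The next two lemmas contain our only uses of \ax{DDN} and \ax{Split}.

\begin{lemma}[Declaratives]\label{lem:declaratives}
For a theory $T$, we have $\alpha\in T$ iff $\alpha\in\Gamma$ for all $\Gamma\in[T]$.
\end{lemma}

\begin{proof}
One direction is trivial. If $\alpha\notin T$, then $\neg\neg\alpha\notin T$ by \ax{DDN}. So $T+\neg\alpha$ is consistent, and any maximal theory including it omits $\alpha$.
\end{proof}

\begin{lemma}[Finite states]\label{lem:finite}
If $P$ is prime and $S\subseteq[P]$ is finite and nonempty, then $S=[Q]$ for some prime theory $Q\supseteq P$.
\end{lemma}

\begin{proof}
Let $S=\{\Gamma_1,\dots,\Gamma_n\}$, let $D$ be the set of declaratives in $\Gamma_1\cap\dots\cap\Gamma_n$, and put
\[
Q=\{\phi\mid(\alpha\to\phi)\in P\text{ for some }\alpha\in D\}.
\]
As $D$ contains $\top$ and is closed under $\land$, this is the least theory including $P\cup D$. Hence $Q\subseteq\Gamma_i$ for each $i$, so $Q$ is consistent and $S\subseteq[Q]$. If $\Delta\notin S$, choose declaratives $\beta_i\in\Gamma_i\setminus\Delta$. Then $\beta_1\lor\dots\lor\beta_n$ is in $D$ but not in $\Delta$, so $\Delta\notin[Q]$. Thus $S=[Q]$.

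Finally, suppose $(\alpha\to\phi\lori\psi)\in P$ with $\alpha\in D$. By \ax{Split} and the primeness of $P$, one of $\alpha\to\phi$ and $\alpha\to\psi$ is in $P$, so one of $\phi$ and $\psi$ is in $Q$. Thus $Q$ is prime.
\end{proof}

\begin{definition}[Canonical model]
Let $N(\Gamma)$ be the set of $\To_\Gamma$-closed prime theories. The worlds of $M^c$ are the maximal theories, and
\[
\Sigma^c(\Gamma)=\{[P]\mid P\in N(\Gamma)\},\qquad V^c(\Gamma,p)=1\iff p\in\Gamma.
\]
\end{definition}

\noindent
Prime theories are consistent, so all neighborhoods are nonempty. The set of worlds is nonempty provided some prime theory exists, as it does whenever we use $M^c$.

\begin{lemma}[Support Lemma]\label{lem:support}
For every prime theory $P$ and every formula $\phi$, we have $[P]\models\phi$ in $M^c$ iff $\phi\in P$.
\end{lemma}

\begin{proof}
By induction on $\phi$, for all $P$ simultaneously. For atoms the claim is Lemma~\ref{lem:declaratives}, and for $\bot$ both sides are false. The steps for $\land$ and $\lori$ hold because $P$ is a prime theory.

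\smallskip\noindent
\emph{Step for $\psi\to\chi$.} If $(\psi\to\chi)\notin P$, Lemma~\ref{lem:existence} gives a prime $Q\supseteq P$ containing $\psi$ but not $\chi$. By the induction hypothesis, the subset $[Q]$ of $[P]$ supports $\psi$ but not $\chi$, so $[P]\not\models\psi\to\chi$.

Conversely, suppose some $S\subseteq[P]$ supports $\psi$ but not $\chi$. By Lemma~\ref{lem:coherence} and persistence we may take $S$ finite, and $S\neq\emptyset$ since $S\not\models\chi$. By Lemma~\ref{lem:finite}, $S=[Q]$ for a prime $Q\supseteq P$. By the induction hypothesis, $\psi\in Q$ and $\chi\notin Q$, so $(\psi\to\chi)\notin P$.

\smallskip\noindent
\emph{Step for $\psi\To\chi$.} By the induction hypothesis, $\psi\To\chi$ is true at $\Gamma$ iff every $Q\in N(\Gamma)$ that contains $\psi$ contains $\chi$. By the definition of $N(\Gamma)$ and Lemma~\ref{lem:existence}, this holds iff $(\psi\To\chi)\in\Gamma$. So $[P]$ supports $\psi\To\chi$ iff this declarative belongs to every $\Gamma\in[P]$, which by Lemma~\ref{lem:declaratives} means that it belongs to $P$.
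\end{proof}

\begin{theorem}[Strong completeness]\label{th:main}
For every set of formulas $\Phi$ and every formula $\psi$, if $\Phi\models\psi$ then $\Phi\vdash\psi$.
\end{theorem}

\begin{proof}
Suppose $\Phi\not\vdash\psi$. Then the theory $T=\{\chi\mid\Phi\vdash\chi\}$ omits $\top\to\psi$, so Lemma~\ref{lem:existence} gives a prime $P\supseteq T$ omitting $\psi$. By Lemma~\ref{lem:support}, $[P]$ supports every formula in $\Phi$ but not $\psi$.
\end{proof}

\section{Frame conditions}
\label{sec:frames}

The proof of the main theorem is now complete. We next check that our model also yields its extension to frame classes \citep[Theorem~7.1]{Ciardelli:24}. The conditions and their schemata are listed below, where $wRv$ means $v\in\bigcup\Sigma(w)$.

\begin{center}\small
\begin{tabular}{lll}
Condition & Definition & Schema\\
\hline
Non-triviality & $\Sigma(w)\neq\emptyset$ & $\neg{\ibox\bot}$\\
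Decreasingness & $wRv\Rightarrow\Sigma(v)\subseteq\Sigma(w)$ & $(\phi\To\psi)\to\ibox(\phi\To\psi)$\\
Increasingness & $wRv\Rightarrow\Sigma(w)\subseteq\Sigma(v)$ & $\neg(\phi\To\psi)\to\ibox\neg(\phi\To\psi)$\\
Reflexivity & $wRw$ & $\ibox\alpha\to\alpha$\\
Finite $\cup$-closure & $s,t\in\Sigma(w)\Rightarrow s\cup t\in\Sigma(w)$ & $(\alpha\To\phi\lori\psi)\to(\alpha\To\phi)\lor(\alpha\To\psi)$\\
$\downarrow$-monotonicity & $\emptyset\neq t\subseteq s\in\Sigma(w)\Rightarrow t\in\Sigma(w)$ & $(\phi\To\psi)\to\ibox(\phi\to\psi)$
\end{tabular}
\end{center}

\begin{theorem}\label{th:frames}
Adding any selection of these schemata to the system gives a sound and strongly complete axiomatization of the models satisfying the corresponding conditions.
\end{theorem}

\begin{proof}
The instances of the schemata are declaratives, so soundness can be checked at single worlds, where it follows from the truth conditions. (For finite $\cup$-closure, take the union of a neighborhood refuting $\alpha\To\phi$ and one refuting $\alpha\To\psi$.)

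The completeness proof of Section~\ref{sec:axiomatization} applies verbatim to the extended system, so it remains to secure the conditions. Let $\phi^!$ be the declarative obtained from $\phi$ by changing $\lori$ to $\lor$ outside the scope of $\To$. By the truth tables, $\phi$ and $\phi^!$ lie in the same maximal theories. Applying Lemma~\ref{lem:declaratives} to the least theory containing $\phi$, we see that $\phi\to\phi^!$ is a theorem. This gives the first of the following facts, and the second holds because every $P\in N(\Gamma)$ contains $\top$.
\begin{itemize}
\item[(a)] If $\Gamma$ contains all declaratives of a theory $P$, then $P\subseteq\Gamma$.
\item[(b)] If $\ibox\phi\in\Gamma$, then $\phi\in P$ for all $P\in N(\Gamma)$, and so $\phi\in\Delta$ whenever $\Gamma R\Delta$.
\end{itemize}
Below, filters and $\preceq$ are those of Lemma~\ref{lem:existence} for $\To$ and $\Gamma$.

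\medskip\noindent
\textbf{Non-triviality.} Since $(\top\To\bot)\notin\Gamma$, Lemma~\ref{lem:existence} gives $N(\Gamma)\neq\emptyset$.

\medskip\noindent
\textbf{Decreasingness and increasingness.} Let $\Gamma R\Delta$. By (b), the first schema puts every formula $\phi\To\psi$ of $\Gamma$ in $\Delta$, so $N(\Delta)\subseteq N(\Gamma)$. The second keeps every such formula that is outside $\Gamma$ outside $\Delta$, so $N(\Gamma)\subseteq N(\Delta)$.

\medskip\noindent
\textbf{Reflexivity.} If $\ibox\phi\in\Gamma$, then $\ibox\phi^!\in\Gamma$, so $\phi^!\in\Gamma$ by the schema, and $\phi\in\Gamma$. Thus the filter $\{\phi\mid\top\preceq\phi\}$ is included in $\Gamma$. Let $P$ be maximal among the filters included in $\Gamma$. If $\chi_1,\chi_2\notin P$, then as in Lemma~\ref{lem:existence} there are $\pi\in P$ and $\psi_1,\psi_2\notin\Gamma$ with $\pi\land\chi_i\preceq\psi_i$. Then $\pi\land(\chi_1\lori\chi_2)\preceq\psi_1\lori\psi_2$ and $\psi_1\lori\psi_2\notin\Gamma$, so $\chi_1\lori\chi_2\notin P$. Hence $P\in N(\Gamma)$ and $\Gamma\in[P]$.

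\medskip\noindent
\textbf{Finite $\cup$-closure.} We imitate Lemma~\ref{lem:finite}. Given $P_1,P_2\in N(\Gamma)$, let $D$ be the set of declaratives in $P_1\cap P_2$, and let $Q=\{\phi\mid\alpha\preceq\phi\text{ for some }\alpha\in D\}$. This is a filter with $D\subseteq Q\subseteq P_1\cap P_2$, and the schema makes it prime. So $Q\in N(\Gamma)$ and $[P_1]\cup[P_2]\subseteq[Q]$. If $\Delta\notin[P_1]\cup[P_2]$, then (a) gives declaratives $\beta_i\in P_i\setminus\Delta$, and $\beta_1\lor\beta_2\in D\setminus\Delta$. Hence $[Q]=[P_1]\cup[P_2]$.

\medskip\noindent
\textbf{$\downarrow$-monotonicity.} Here we enlarge $M^c$ by adding to each $\Sigma^c(\Gamma)$ all nonempty subsets of its members. This leaves $R$ unchanged and preserves the other five conditions. We show by induction on formulas that it leaves support unchanged too. Only the step for $\phi\To\psi$ needs attention. If this formula is false at $\Gamma$ in $M^c$, the same neighborhood refutes it in the new model. If it is true, it belongs to $\Gamma$, and so does $\ibox(\phi\to\psi)$. By (b) and Lemma~\ref{lem:support}, every old neighborhood of $\Gamma$ supports $\phi\to\psi$ in $M^c$. So none of its subsets supports $\phi$ without supporting $\psi$.
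\end{proof}

\begin{remark}
The same model axiomatizes two conditions that the preprint of \citet{Ciardelli:24} leaves open. \emph{Nestedness}, that each $\Sigma(w)$ is a chain, validates $(\phi\To\psi)\lor(\psi\To\phi)$ by persistence. With this schema $N(\Gamma)$ is a chain: if $P,Q\in N(\Gamma)$, $\phi\in P\setminus Q$ and $\psi\in Q\setminus P$, then neither disjunct is in $\Gamma$. \emph{Weak centering}, that $w$ lies in all its neighborhoods, validates $\neg(\alpha\To\bot)\to\alpha$. With this schema, $\alpha\in P\in N(\Gamma)$ implies $(\alpha\To\bot)\notin\Gamma$ and hence $\alpha\in\Gamma$, so $\Gamma\in[P]$ by (a).
\end{remark}

\section{Relations with earlier proofs}
\label{sec:relations}

Theorems~\ref{th:main} and~\ref{th:frames} are Ciardelli's. From his proof we keep the use of sets of complete extensions as states, and the requirement that a neighborhood of $\Gamma$ respect the conditionals in $\Gamma$. Lemma~\ref{lem:declaratives} is the declarative case of one of his lemmas.

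Apart from the existence of maximal extensions, which both arguments need, his proof uses nine lemmas.\footnote{Comparisons refer to the 2024 preprint. We have not examined the text of the journal version, which also establishes the finite model property.} Four concern resolutions, and the proofs of three of these are taken from \citet{Ciardelli:23}. The propositional steps of his support lemma are taken from \citet{Ciardelli:16}. Resolutions also remain in use in the multi-agent logic of \citet{Ciardelli:26}. Our proof uses five lemmas, all proved above. Lemma~\ref{lem:existence} replaces the cut, splitting and existence lemmas, together with the choice of resolutions for sets of formulas. Lemmas~\ref{lem:coherence} and~\ref{lem:finite} replace the normal form theorem and its consequences.

The individual techniques have precedents. Lemma~\ref{lem:existence} is the prime filter theorem, in a form familiar from work on strict implication \citep{Iemhoff:03,CelaniJansana:05,LitakVisser:18}. Viewing a point of an intuitionistic Kripke model as the set of endpoints above it, and obtaining enough points from a Kreisel--Putnam axiom such as \ax{Split}, goes back to the propositional completeness proof of \citet{CiardelliRoelofsen:09}. Coherence is used for first-order completeness theorems by \citet{CiardelliGrilletti:22} and \citet{CiardelliConti:26}, whose calculi have rules that refer to coherence bounds. Here it serves only as a semantic step in the Support Lemma. Our contribution is to combine these ideas into a direct proof for the neighborhood logic and its original Hilbert system.

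\section{Further work}
\label{sec:further}

The neighborhoods of $M^c$ are closed sets in the Stone topology on maximal theories. This suits nestedness and finite unions, but it is an obstacle for upward monotonicity, convexity, and closure under arbitrary unions, which may require sets that are not closed. For downward monotonicity we could add the missing neighborhoods without changing support. We have not determined whether a similar step works in these other cases.

\end{document}
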